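\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[The Monge-Amp\`ere obstacle problem]
{A short proof of global regularity in the Monge-Amp\`ere obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the global $W^{2,p}$ estimate of Chen, Liu and Wang for the obstacle problem $(Du)_\sharp f\chi_{\{u>\frac12|x|^2\}}=g$, where $f$ and $g$ are positive continuous densities on two separated domains. We also recover the $C^{1,1-\epsilon}$ regularity of the free boundary up to the fixed boundary. The domains need only be strictly convex, rather than $C^2$ and uniformly convex. The proof uses no obliqueness, uniform density or blow-up. It bounds the widths of the sub-level sets directly, by a weighted form of the monotonicity formula of Collins and Tong, which we derive by integrating along rays.
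\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the boundary behaviour of convex functions $u:\R^n\to\R$ satisfying
\begin{equation}\label{mao}
(Du)_\sharp \big(f\chi_{\{u>\frac12|x|^2\}}\big)=g .
\end{equation}
The densities $f,g\ge0$ vanish outside bounded convex domains $\Om,\Om^*$ with disjoint closures, and $\int_\Om f\ge\int_{\Om^*}g$. The active region and the free boundary are
$$U:=\Om\cap\{u>\tfrac12|x|^2\},\qquad \F:=\Om\cap\p U,$$
and \eqref{mao} means that $\int_U\varphi(Du)f\,dx=\int_{\Om^*}\varphi g\,dy$ for all bounded continuous $\varphi$. The problem describes the cheapest way, for the quadratic cost, of filling $g$ with a part of $f$: the part used is $f\chi_U$, and it is moved by $Du$.

The theory was founded by Caffarelli and McCann \cite{CM}. For strictly convex domains and densities bounded away from zero and infinity, they showed that $\F$ is locally $C^{1,\alpha}$ in $\Om$, and that $Du|_U$ extends to a homeomorphism $T:\overline U\to\overline{\Om^*}$. Overlapping domains were treated by Figalli \cite{Fi} and Indrei \cite{I}, and higher regularity of $\F$ inside $\Om$ was obtained in \cite{CLWf}. The behaviour where $\overline\F$ meets $\p\Om$ was settled by S.~Chen, J.~Liu and X.~Wang \cite{CLW}. Their first result concerns the set of nontransverse intersection points
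$$\p_{nt}\Om:=\{x\in\p\Om\cap\overline\F:\ (T(x)-x)\cdot(z-x)\le0\ \ \forall\,z\in\Om\}.$$

\begin{theorem}[\cite{CLW}]\label{thmLip}
Suppose that $\Om,\Om^*\subset\R^n$ are bounded, strictly convex domains with disjoint closures, on which $f,g$ respectively lie between $\lambda^{-1}$ and $\lambda$ for some $\lambda>1$. Then for any convex solution of \eqref{mao}, the set $\p_{nt}\Om$ is empty and $U$ has Lipschitz boundary.
\end{theorem}

Their main theorem is the following statement, under the additional assumption that $\Om$ and $\Om^*$ are $C^2$ and uniformly convex. Our purpose is to give a simple proof, which does not need that assumption.

\begin{theorem}\label{thmW2p}
In the setting of Theorem \ref{thmLip}, let $f\in C(\overline\Om)$ and $g\in C(\overline{\Om^*})$. Then for all $p\in(1,\infty)$ and $\epsilon\in(0,1)$,
$$u\in W^{2,p}(U)\cap C^{1,1-\epsilon}(\overline U),\qquad (Du)^{-1}\in W^{1,p}(\Om^*).$$
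Moreover $\F=\Sigma\cap\Om$, where $\Sigma$ is a relatively closed $C^{1,1-\epsilon}$ hypersurface in a neighbourhood of $\overline\Om$. In particular, $\F$ is $C^{1,1-\epsilon}$ up to $\p\Om$.
\end{theorem}

The difficulty is that $U$ has corners and need not be convex. The proof in \cite{CLW} starts from the uniform density and tangential $C^{1,1-\epsilon}$ estimates of \cite{C96}. It establishes obliqueness on $\overline\F\cap\p\Om$ through several blow-up arguments, which build on \cite{CL,CLW1,CLWf}, and then obtains the $C^{1,1-\epsilon}$ estimate by a further blow-up.

For transport between two convex domains there is now another approach. Collins and Tong \cite{CT} discovered a monotonicity formula for the mass of the sets $\{(x-x_0)\cdot(Du(x)-Du(x_0))<h\}$; a related formula is due to Yuan \cite{Y}. They deduced that blow-ups are homogeneous, and extended the planar $W^{2,p}$ estimate of Savin and Yu \cite{SY} to all dimensions and Dini continuous densities. S.~Chen, Y.~Li and X.~Wang \cite{CLiW} reached continuous densities. They observed that the errors in the formula need only be small on average over the scales, and combined this with an analysis of blow-up limits that may collapse to a lower dimension. These theorems require both domains to be convex, so they do not apply to $U$.

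We take the monotonicity computation from \cite{CT} and the averaging from \cite{CLiW}, and add two observations. First, the computation can be carried out on the convex set $\Om$ instead of $U$. The inactive points that enter it lie in a slab of thickness $O(h)$ and are negligible (Lemma \ref{local}). Thus the free boundary, the fixed boundary and their intersection are all handled at once. Second, repeating the computation with the weight $|e\cdot(y-y_0)|$ gives a differential inequality that controls the width of a sub-level set in the direction $e$ (Lemma \ref{width}). This replaces all the blow-up and rigidity arguments.

Apart from textbook facts on convexity, we use only two results without proof: the homeomorphism property from \cite{CM}, and Caffarelli's interior $W^{2,p}$ estimate \cite{C90}. Both are also needed for the original proof.

\begin{remark}
The example in \cite[Section 7]{CLW} shows that $p=\infty$ cannot be allowed in Theorem \ref{thmW2p}, even for two discs with constant densities.
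\end{remark}

The paper is arranged as follows. Section \ref{S2} contains the two quoted results and some elementary facts on sub-level sets. In Section \ref{S3} we prove Theorem \ref{thmLip} and estimate the inactive part of a sub-level set. The monotonicity inequality is derived in Section \ref{S4}. Sections \ref{S5} and \ref{S6} give the $C^{1,1-\epsilon}$ and $W^{2,p}$ estimates, respectively.

\section{Preliminaries}\label{S2}

The hypotheses of Theorem \ref{thmLip} are in force throughout. From Section \ref{S4} on, $f$ and $g$ are also continuous up to the boundary. Positive constants $c,C$ may depend on $\Om,\Om^*,f,g,u$ and on the parameters shown as subscripts. They never depend on the base point, the height $h$ or the direction $e$ introduced below. We write $a\approx b$ when $a/b$ lies between two positive constants depending \emph{only on $n$}.

\subsection{Potential functions}
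Our starting point is the following result from \cite[Section 6]{CM}; see also \cite[Theorem 4.10]{Fi}.

\begin{theorem}[\cite{CM}]\label{CMthm}
Under the hypotheses of Theorem \ref{thmLip}, $u\in C^1(U)$ and $Du|_U$ extends to a homeomorphism $T:\overline U\to\overline{\Om^*}$.
\end{theorem}

Let $N:=\Om\setminus U$ be the inactive region. Passing from $u$ to $\max\{u,\frac12|x|^2\}$ changes neither $U$ nor $u|_U$. So we assume that $u\ge\frac12|x|^2$ in $\R^n$, with equality on $\overline N$. Then
\begin{equation}\label{subgr}
x\in\p u(x)\ \text{ for }x\in\overline N,\qquad T(x)\in\p u(x)\ \text{ for }x\in\overline U .
\end{equation}
Recall that a convex function is $C^1$ in any open set where its subdifferential has a continuous selection. At an interior point $x$ of $\overline U$ we therefore have $\p u(x)=\{T(x)\}$, and since $T(x)\ne x$, it follows that $x\notin N$. Thus $U$ is the interior of $\overline U$, and $T(U)=\Om^*$ by invariance of domain.

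The dual potential
$$v(y):=\sup_{x\in\Om}\{x\cdot y-u(x)\},\qquad y\in\R^n,$$
satisfies $T^{-1}(y)\in\p v(y)$ for $y\in\overline{\Om^*}$. Hence its restriction to $\overline{\Om^*}$ is $C^1$, with $Dv=T^{-1}$. By \eqref{mao}, for every Borel function $\varphi\ge0$,
\begin{equation}\label{cov}
\int_U\varphi(Du(x))\,dx=\int_{\Om^*}\varphi\rho\,dy,\qquad\text{where }\ \rho:=\frac{g}{f(Dv)}\in[\lambda^{-2},\lambda^2].
\end{equation}
So $Du$ and $Dv$ preserve null sets, and the equations $\det D^2v=\rho$ in $\Om^*$ and $\det D^2u=1/\rho(Du)$ in $U$ hold in the sense of Alexandrov. The gradient of a convex function is differentiable almost everywhere, and $D^2$ will denote this pointwise derivative. By \eqref{cov} and the chain rule,
\begin{equation}\label{inv}
\det D^2v(y)=\rho(y),\qquad D^2u(Dv(y))=(D^2v(y))^{-1}\qquad\text{for a.e. }y\in\Om^*.
\end{equation}

For $y,y'\in\overline{\Om^*}$ put
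$$\Psi(y,y'):=(Dv(y)-Dv(y'))\cdot(y-y')\ge0 .$$
If $\Psi(y,y')=0$ with $y\ne y'$, then $Dv(y)$ is a subgradient of $v$ along the whole segment $[y,y']$. The midpoint lies in $\Om^*$ by strict convexity, so $Dv$ takes the value $Dv(y)$ there, contrary to its injectivity. Hence $\Psi>0$ off the diagonal, and by compactness
\begin{equation}\label{shrink}
\sup\{|y-y'|:\ \Psi(y,y')<h\}\to0\quad\text{as }h\to0 .
\end{equation}

\subsection{The free boundary}
We shall use the interior ball property of \cite{CM} in the following form.

\begin{lemma}\label{ball}
If $x\in\overline U$ and $z\in\overline N$, then $(z-x)\cdot(T(x)-x)\le\frac12|z-x|^2$.
\end{lemma}

\begin{proof}
By \eqref{subgr}, $\frac12|z|^2=u(z)\ge u(x)+T(x)\cdot(z-x)\ge\frac12|x|^2+T(x)\cdot(z-x)$. This rearranges to the stated inequality.
\end{proof}

Next, define
$$\bar u(x):=\max_{y\in\overline{\Om^*}}\{x\cdot y-v(y)\},\qquad w(x):=\bar u(x)-\tfrac12|x|^2,\qquad x\in\R^n .$$
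Let $y,y'$ be maximisers for $x,x'$ respectively. Adding the first order conditions $(x-Dv(y))\cdot(y'-y)\le0$ and $(x'-Dv(y'))\cdot(y-y')\le0$, we get
\begin{equation}\label{dual}
\Psi(y,y')\le(x-x')\cdot(y-y').
\end{equation}
Taking $x=x'$ shows that the maximiser is unique. Therefore $\bar u\in C^1(\R^n)$, and the maximiser is $D\bar u(x)$. In particular $Dw\ne0$ outside $\overline{\Om^*}$. Moreover $\bar u\le u$ in $\Om$, while $\bar u=u$ and $D\bar u=T$ on $\overline U$. Consequently
\begin{equation}\label{level}
U=\Om\cap\{w>0\},\qquad \F=\Om\cap\Sigma,\qquad\text{where }\ \Sigma:=\{w=0\}\setminus\overline{\Om^*}
\end{equation}
is a regular level set of $w$.

\subsection{Sub-level sets}
We need one fact about convex sets.

\begin{lemma}\label{slab}
Let $S$ be a bounded convex domain, $L$ a non-constant affine function, and $b=\sup_SL-\inf_SL$. Then
$$|S\cap\{|L|<t\}|\le\frac{2nt}{b}|S|\quad\text{for all }t>0,\qquad\text{and}\qquad\int_S|L|\ge\frac{b}{8n}|S| .$$
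\end{lemma}

\begin{proof}
We may assume $|DL|=1$. Consider a slice $S\cap\{L=s\}$, of area $a$. The two cones over it with vertices at a maximum and a minimum point of $L$ in $\overline S$ have total volume $ab/n$. Hence $a\le n|S|/b$, and integration in $s$ gives the first inequality. Taking $t=b/(4n)$, we see that $|L|\ge b/(4n)$ on at least half of $S$, which gives the second.
\end{proof}

\begin{definition}\label{defS}
Fix $y_0\in\Om^*$ and $x_0=Dv(y_0)\in U$. Let $(K,\phi,z_0)$ be either $(\Om,u,x_0)$ or $(\Om^*,v,y_0)$, and let $\ell$ be the support function of $\phi$ at $z_0$. At points where $\phi$ is differentiable, put
$$\psi_\phi(z):=(z-z_0)\cdot(D\phi(z)-D\phi(z_0))\ge0 .$$
For $h>0$ we define
$$S_h[\phi](z_0):=\{z\in K:\phi(z)<\ell(z)+h\},\qquad G_h[\phi](z_0):=\{z\in K:\psi_\phi(z)<h\}.$$
The base point $z_0$ will usually be omitted.
\end{definition}

Only interior base points are needed, since all estimates will be uniform. Note that $S_h[u]$ is taken in $\Om$, not in $U$, so it is convex.

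Normalise for the moment $z_0=0$ and $\ell=0$. Convexity gives $\phi(z)\le\psi_\phi(z)\le\phi(2z)\le\frac12\phi(4z)$. Hence, as in \cite{CT},
\begin{equation}\label{incl}
z_0+\tfrac14(S_h[\phi]-z_0)\subset G_{h/2}[\phi]\subset G_h[\phi]\subset S_h[\phi],
\end{equation}
where the first inclusion holds up to a null set. It follows that
\begin{equation}\label{mass}
\int_K(h-\psi_\phi)_+\approx h\,|S_h[\phi]| .
\end{equation}

By John's lemma, there are a point $\bar y$ and an open ellipsoid $E$ centred at $0$ with
\begin{equation}\label{john}
\bar y+E\subset S_h[v]\subset\bar y+nE .
\end{equation}

\begin{lemma}\label{vol}
We have $|S_h[v]|\le Ch^{\frac n2}$. For each fixed $h$, the set $S_h[v]$ contains a ball whose radius does not depend on $y_0$.
\end{lemma}

\begin{proof}
Since $0\le v-\ell<h$ in $\bar y+E$, we have $(Dv(y)-x_0)\cdot\xi\le h$ whenever $y\in\bar y+\frac12E$ and $\xi\in\frac12E$. Thus $Dv(\bar y+\frac12E)\subset x_0+2hE^\circ$, where $E^\circ$ is the polar ellipsoid. By \eqref{cov}, $|E|\le Ch^n/|E|$, which proves the first claim. For the second, note that $\psi_v(y)\le|y-y_0|\diam\Om$. Hence $S_h[v]$ contains $y_0+t(\Om^*-y_0)$ for some $t>0$ independent of $y_0$.
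\end{proof}

Finally we state the interior estimate; see also \cite[Chapter 6]{G}.

\begin{theorem}[\cite{C90}]\label{Cthm}
Given $p\in(1,\infty)$, there exist $\delta_p\in(0,\frac12)$ and $C$, depending only on $n$ and $p$, with the following property. Let $S$ be a convex domain with $B_1\subset S\subset B_n$. Let $\phi\in C(\overline S)$ be a convex Alexandrov solution of $\det D^2\phi=F$ in $S$, $\phi=0$ on $\p S$, where $F$ is continuous and $|F-1|\le\delta_p$. Then
$$\|\phi\|_{W^{2,p}(S')}\le C,\qquad\text{where }\ S':=\{\phi<\tfrac12\min\phi\}.$$
\end{theorem}

\begin{remark}\label{inner}
The set $S'$ contains a ball of radius $\sigma=\sigma(n)$ about the minimum point of $\phi$. Indeed, comparison with a paraboloid gives $|\min\phi|\ge c(n)$. Alexandrov's maximum principle then keeps the minimum point at a distance at least $2\sigma(n)$ from $\p S$, and the claim follows by convexity.
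\end{remark}

\section{A localisation lemma}\label{S3}

We first prove Theorem \ref{thmLip}. The volume comparison is that of \cite[Section 3]{CLW}, and is included for completeness.

\begin{proof}[Proof of Theorem \ref{thmLip}]
Since $\overline\F\subset\overline U\cap\overline N$, the first assertion follows from the claim that
\begin{equation}\label{trans}
\text{for each }x_0\in\overline U\cap\overline N\text{ there is }z\in\Om\text{ with }\ (z-x_0)\cdot(T(x_0)-x_0)>0 .
\end{equation}
Write $y_0=T(x_0)$ and $\nu=y_0-x_0\ne0$, and suppose that $(x-x_0)\cdot\nu\le0$ for all $x\in\Om$. Let $y\in\Om^*\cap B_r(y_0)$ and $x=Dv(y)$. Lemma \ref{ball} gives $(x_0-x)\cdot(y-x)\le\frac12|x-x_0|^2$, that is,
$$\tfrac12|x-x_0|^2+|(x-x_0)\cdot\nu|\le(x-x_0)\cdot(y-y_0).$$
Hence $|x-x_0|\le2r$ and $|(x-x_0)\cdot\nu|\le2r^2$. So $Dv$ maps $\Om^*\cap B_r(y_0)$, whose volume is at least $cr^n$, into a set of volume at most $Cr^{n+1}$. For small $r$ this contradicts \eqref{cov}, and \eqref{trans} is proved.

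Now let $x_0\in\p U$. If $x_0\notin\overline N$, then $U$ coincides near $x_0$ with the convex set $\Om$. Otherwise take $z$ as in \eqref{trans}, so that $Dw(x_0)\cdot(z-x_0)>0$. Let $x\in U$ be close to $x_0$, and let $\xi$ be a short vector in a fixed narrow cone about $z-x_0$. Then $x+\xi\in\Om$ by convexity, and $w(x+\xi)\ge w(x)>0$. Thus $x+\xi\in U$ by \eqref{level}. This cone condition shows that $U$ is a Lipschitz epigraph near $x_0$.
\end{proof}

The next lemma is the only place where the free boundary enters the estimates.

\begin{lemma}\label{local}
As $h\to0$, uniformly in $x_0\in U$,
$$\int_\Om(h-\psi_u)_+\,dx=(1+o(1))\int_U(h-\psi_u)_+\,dx .$$
\end{lemma}

\begin{proof}
By \eqref{mass} it suffices to show that $|G_h[u]\cap N|=o(|S_h[u]|)$ uniformly. Put $L_{x_0}(x):=(x-x_0)\cdot(T(x_0)-x_0)$. If $u$ is differentiable at $x\in N$, then $Du(x)=x$ by \eqref{subgr}. From this and Lemma \ref{ball},
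$$\psi_u(x)=|x-x_0|^2-L_{x_0}(x),\qquad L_{x_0}(x)\le\tfrac12|x-x_0|^2 .$$
Hence $\psi_u(x)\ge\frac12|x-x_0|^2$ and $\psi_u(x)\ge|L_{x_0}(x)|$. In other words,
\begin{equation}\label{thin}
G_h[u](x_0)\cap N\subset B_{\sqrt{2h}}(x_0)\cap\{|L_{x_0}|<h\}.
\end{equation}

It remains to see that $S_h[u]$ is much wider than this slab. Suppose that for some $\delta>0$ there are $x_k\in U$ and $h_k\to0$ with
\begin{equation}\label{bad}
|G_{h_k}[u](x_k)\cap N|>\delta\,|S_{h_k}[u](x_k)| .
\end{equation}
By \eqref{thin}, along a subsequence $x_k$ converges to a point of $\overline U\cap\overline N$. By \eqref{trans} and the continuity of $T$, there are $z\in\Om$ and $a>0$ such that $L_{x_k}(z)\ge a$ for large $k$. Fix $M>2n/(a\delta)$ and let $z_k:=x_k+Mh_k(z-x_k)$. For large $k$ we have $z_k\in\Om$ and
$$L_{x_k}(z_k)\ge aMh_k>\tfrac12|z_k-x_k|^2 ,$$
so $z_k\in U$ by Lemma \ref{ball}. Since $T$ is uniformly continuous,
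$$(z_k-x_k)\cdot(Du(z_k)-Du(x_k))=o(h_k),$$
and therefore $z_k\in S_{h_k}[u](x_k)$ by \eqref{incl}. Thus $L_{x_k}$ has oscillation at least $aMh_k$ on the convex set $S_{h_k}[u](x_k)$. By \eqref{thin} and Lemma \ref{slab}, the left side of \eqref{bad} is at most $\frac{2n}{aM}|S_{h_k}[u](x_k)|$, a contradiction.
\end{proof}

\section{The monotonicity inequality}\label{S4}

In \cite{CT,CLiW} the monotonicity formula is computed for solutions that are smooth up to the boundary, and then extended by approximation. Here $Du$ jumps across $\F$. We therefore start from an inequality which uses only the convexity of $K$ and $\phi$.

\begin{lemma}\label{ray}
Let $(K,\phi,z_0)$ be as in Definition \ref{defS}. Let $m\ge0$ be continuous and positively homogeneous of degree $k\ge0$ about $z_0$. Then
$$\int_{G_h[\phi]}m\,\big[\psi_\phi+(z-z_0)\cdot D^2\phi\,(z-z_0)\big]\,dz\le(n+k)\int_Km\,(h-\psi_\phi)_+\,dz .$$
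\end{lemma}

\begin{proof}
We may assume $z_0=0$ and $\ell=0$. Given a unit vector $\theta$, let $R>0$ be such that $R\theta\in\p K$. Let $\zeta(r)$ be $r$ times the right derivative of $r\mapsto\phi(r\theta)$. Then $\zeta$ is non-decreasing, so $\eta:=(h-\zeta)_+$ is non-negative and non-increasing. In particular $\eta(s)\ge\int_s^R|\eta'|\,dr$, where $\eta'$ is the pointwise derivative. Multiplying by $(n+k)s^{n+k-1}$ and integrating over $(0,R)$, we obtain
$$(n+k)\int_0^R\eta\,s^{n+k-1}\,ds\ge\int_0^R|\eta'|\,r^{n+k}\,dr\ge\int_{(0,R)\cap\{\zeta<h\}}(r\zeta')\,r^{n+k-1}\,dr .$$
For almost every $(r,\theta)$, $\phi$ is twice differentiable at $z=r\theta$, and then $\zeta(r)=\psi_\phi(z)$ and $r\zeta'(r)=\psi_\phi(z)+z\cdot D^2\phi(z)z$. Multiply by $m(\theta)$ and integrate in $\theta$.
\end{proof}

From now on we work in $\Om^*$, and write $\psi,G_h,S_h$ for $\psi_v,G_h[v],S_h[v]$. Let $X=Dv(y)-x_0$ and $Y=y-y_0$, so that $\psi(y)=X\cdot Y=\psi_u(Dv(y))$. For almost every $y\in\Om^*$, define
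$$\alpha:=X\cdot(D^2v)^{-1}X,\qquad\beta:=Y\cdot D^2v\,Y>0,\qquad Q:=\alpha+\beta-2\psi .$$
The Cauchy-Schwarz inequality gives $\alpha\beta\ge\psi^2$, whence
\begin{equation}\label{CS}
Q\ge\frac{(\psi-\beta)^2}{\beta}\ge0 .
\end{equation}
The quantity $Q$ is the square term in the formula of \cite{CT}. It vanishes if $v-\ell$ is homogeneous of degree two about $y_0$. Set
$$I(h):=\int_{\Om^*}(h-\psi)_+\,dy,\qquad q(h):=\frac1{I(h)}\int_{G_h}Q\,dy .$$
We show that $q$ is small on average over the scales.

\begin{proposition}\label{mono}
For every $\delta>0$ there exist $h_\delta\in(0,1)$ and $C_\delta$ such that, for all $y_0\in\Om^*$ and $0<h<h_\delta$,
$$\int_h^{h_\delta}q(t)\,\frac{dt}t\le\delta\log\frac{h_\delta}h+C_\delta .$$
\end{proposition}

\begin{proof}
Lemma \ref{ray} for $v$, with $m=1$, reads
\begin{equation}\label{target}
\int_{G_h}(\psi+\beta)\,dy\le nI(h).
\end{equation}
Now apply the same lemma to $u$ on $\Om$. On the left we discard the integral over $N$, which is non-negative, and on the right we use Lemma \ref{local}. Changing variables by \eqref{cov} and \eqref{inv}, we get
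$$\int_{G_h}(\psi+\alpha)\rho\,dy\le(n+o(1))\int_{G_h}(h-\psi)\rho\,dy .$$
Since $\rho$ is positive and continuous on $\overline{\Om^*}$, \eqref{shrink} gives $\rho=(1+o(1))\rho(y_0)$ in $G_h$, uniformly in $y_0$. Both integrands are non-negative, so there is $h_\delta\in(0,1)$ such that
\begin{equation}\label{source}
\int_{G_h}(\psi+\alpha)\,dy\le(n+\delta)I(h)\qquad\text{for }h\le h_\delta .
\end{equation}

The function $I(h)=\int_0^h|G_t|\,dt$ is positive and Lipschitz, and $hI'-I=\int_{G_h}\psi$ for almost every $h$. Adding \eqref{target} and \eqref{source} therefore gives
$$4(hI'-I)+qI\le(2n+\delta)I .$$
In terms of $\Phi(h):=h^{-\frac n2-1}I(h)$, this says that
$$\frac{q(h)}h\le\frac\delta h-4(\log\Phi)'(h)\qquad\text{for a.e. }h\in(0,h_\delta).$$
By \eqref{mass} and Lemma \ref{vol}, $\Phi(h)\le C$ and $\Phi(h_\delta)\ge c_\delta$. Integration from $h$ to $h_\delta$ completes the proof.
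\end{proof}

\section{$C^{1,1-\epsilon}$ estimate}\label{S5}

We now show that the sub-level sets of $v$ are round, up to an arbitrarily small power of the height.

\begin{theorem}\label{shape}
Let $\epsilon\in(0,\frac12)$, $y_0\in\Om^*$ and $0<h\le1$. The semi-axes $a_1\le\cdots\le a_n$ of the ellipsoid $E$ in \eqref{john} satisfy
$$c_\epsilon h^{\frac12+\epsilon}\le a_1\le a_n\le C_\epsilon h^{\frac12-\epsilon}.$$
In particular, $\diam S_h\le C_\epsilon h^{\frac12-\epsilon}$.
\end{theorem}

In view of the volume bound, it is enough to estimate from below the width
$$b_e(h):=\sup_{y,y'\in S_h}e\cdot(y-y'),\qquad|e|=1 .$$

\begin{lemma}\label{width}
For every $\epsilon>0$, we have $b_e(h)\ge c_\epsilon h^{\frac12+\epsilon}$ for $0<h\le1$.
\end{lemma}

\begin{proof}
Let $m(y):=|e\cdot(y-y_0)|$ and
$$J(h):=\int_{\Om^*}m\,(h-\psi)_+\,dy .$$
Like $I$, the function $J$ is positive and Lipschitz, and $hJ'-J=\int_{G_h}m\psi$ for almost every $h$. We have $m\le b_e(h)$ in $S_h\supset G_h$. On the other hand, $h-\psi\ge h/2$ in $y_0+\frac14(S_h-y_0)$ by \eqref{incl}, and Lemma \ref{slab} bounds the integral of $m$ over this convex set from below. Together with \eqref{mass}, this gives
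\begin{equation}\label{JI}
J(h)\approx b_e(h)\,h\,|S_h|\approx b_e(h)I(h).
\end{equation}
Consequently, with $C_n$ denoting constants that depend only on $n$,
\begin{equation}\label{mQ}
\int_{G_h}mQ\,dy\le b_e(h)\,q(h)I(h)\le C_n\,q(h)J(h).
\end{equation}

Fix $\tau\in(0,1)$. We claim that
\begin{equation}\label{young}
\psi-\beta\le\tau\psi+\tau^{-1}Q\qquad\text{a.e. in }\Om^* .
\end{equation}
Indeed, if $\psi-\beta>\tau\psi$, then $\beta<\psi$ and so $(\psi-\beta)/\beta>\tau$. Then $Q\ge\tau(\psi-\beta)$ by \eqref{CS}.

By \eqref{young}, Lemma \ref{ray} for $v$ with $k=1$, and \eqref{mQ},
$$(2-\tau)(hJ'-J)\le\int_{G_h}m\,(\psi+\beta)\,dy+\frac1\tau\int_{G_h}mQ\,dy\le\Big(n+1+\frac{C_nq}\tau\Big)J .$$
Since $\frac1{2-\tau}\le\frac{1+\tau}2$, we obtain
$$\frac{hJ'(h)}{J(h)}\le\frac{n+3}2+C_n\Big(\tau+\frac{q(h)}\tau\Big)\qquad\text{for a.e. }h .$$
Divide by $h$, integrate, and apply Proposition \ref{mono} with $\delta=\tau^2$. For $h<h_\delta$ this yields
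$$\log\frac{J(h_\delta)}{J(h)}\le\Big(\frac{n+3}2+2C_n\tau\Big)\log\frac{h_\delta}h+C_\tau .$$
By \eqref{JI} and Lemma \ref{vol}, $J(h_\delta)\ge c_\tau$ and $J(h)\le Cb_e(h)h^{\frac n2+1}$. Therefore
$$b_e(h)\ge c_\tau h^{\frac12+2C_n\tau}\qquad\text{for }h<h_\delta .$$
For $h_\delta\le h\le1$ the same bound holds, since $b_e(h)\ge b_e(h_\delta)\ge c_\tau$ by Lemma \ref{vol}. It remains to choose $\tau$ with $2C_n\tau\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $e$ be the direction of the shortest axis of $E$. By \eqref{john} and Lemma \ref{width}, applied with $\epsilon/n$ in place of $\epsilon$, we have $2na_1\ge b_e(h)\ge c_\epsilon h^{\frac12+\frac\epsilon n}$. The bound on $a_n$ follows, because $a_1^{n-1}a_n\le Ch^{\frac n2}$ by Lemma \ref{vol}.
\end{proof}

We can now prove the H\"older estimates in Theorem \ref{thmW2p}. We claim that
\begin{equation}\label{convex}
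|y-y'|\le C_\epsilon\Psi(y,y')^{\frac12-\epsilon}\qquad\text{for all }y,y'\in\overline{\Om^*}.
\end{equation}
By continuity we may assume that $y,y'$ are distinct points of $\Om^*$. Since $\Om^*$ is bounded, we may also assume that $h:=2\Psi(y,y')\le1$. Then $y\in S_h[v](y')$ by \eqref{incl}, and \eqref{convex} follows from Theorem \ref{shape}. Combining \eqref{convex} with \eqref{dual}, we find
$$|D\bar u(x)-D\bar u(x')|\le C_\epsilon|x-x'|^{\frac{1-2\epsilon}{1+2\epsilon}}\qquad\text{for all }x,x'\in\R^n .$$
As $\epsilon\in(0,\frac12)$ is arbitrary, $\bar u$ and $w$ are of class $C^{1,1-\epsilon}$ for every $\epsilon\in(0,1)$. Hence $u\in C^{1,1-\epsilon}(\overline U)$. By the implicit function theorem, the hypersurface $\Sigma$ in \eqref{level} is $C^{1,1-\epsilon}$ as well.

\section{$W^{2,p}$ estimate}\label{S6}

The remaining assertions of Theorem \ref{thmW2p} follow from Theorem \ref{shape} and the interior estimate, by a covering argument of the kind introduced by Savin \cite{S}. Fix $p\in(1,\infty)$ and let $\epsilon:=\frac1{6(2p+n)}$. Constants may now depend on $p$.

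Write $d(y):=\dist(y,\p\Om^*)$. Given $y_0\in\Om^*$, take $h:=\mu\,d(y_0)^3$, where $\mu>0$ is a small constant for which $h\le1$. Theorem \ref{shape} gives $\diam S_h\le Ch^{\frac13}=C\mu^{\frac13}d(y_0)$. So we can fix $\mu$, independently of $y_0$, such that
$$S_h\subset B_{d(y_0)/2}(y_0),\qquad\text{and}\qquad|\rho/\rho(y_0)-1|\le\delta_p\ \text{ in }S_h .$$
Write the ellipsoid in \eqref{john} as $E=AB_1$, with $A$ symmetric and positive definite. Let $\kappa:=\big(\rho(y_0)(\det A)^2\big)^{1/n}$, so that $\kappa\le Ch$ by Lemma \ref{vol}. The function
$$\phi(\xi):=\kappa^{-1}(v-\ell-h)(\bar y+A\xi)$$
satisfies the hypotheses of Theorem \ref{Cthm} in $A^{-1}(S_h-\bar y)$. Its minimum point corresponds to $y_0$, and the set $S'$ corresponds to $S_{h/2}$. By Remark \ref{inner} and Theorem \ref{shape},
$$B_r(y_0)\subset S_{h/2},\qquad\text{where }\ r=r(y_0):=\sigma a_1\ge ch^{\frac12+\epsilon}.$$
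Also $|D^2v|\le\kappa a_1^{-2}|D^2\phi|\le Ch^{-2\epsilon}|D^2\phi|$ at corresponding points. Hence $v\in W^{2,p}(B_r(y_0))$, and
$$\int_{B_r(y_0)}|D^2v|^p\le Ch^{\frac n2-2p\epsilon}\le Cr^nh^{-(2p+n)\epsilon}\le Cr^nd(y_0)^{-\frac12}\le C\int_{B_{r/5}(y_0)}d^{-\frac12}.$$
In the last step we used that $r\le d(y_0)/2$.

By Vitali's covering lemma, there are countably many points $y_i\in\Om^*$ such that the balls $B_{r(y_i)/5}(y_i)$ are disjoint and the balls $B_{r(y_i)}(y_i)$ cover $\Om^*$. Summing over $i$ gives
$$\int_{\Om^*}|D^2v|^p\le C\int_{\Om^*}d^{-\frac12}<\infty,$$
where the last integral is finite because $|\Om^*\cap\{d<t\}|\le Ct$ by convexity. Thus $(Du)^{-1}=Dv\in W^{1,p}(\Om^*)$ for every $p<\infty$.

Finally we turn to $u$. Since $Du$ is injective in $U$, the sets $S_h[u](x_0)$ shrink to $x_0$ as $h\to0$, for each $x_0\in U$. As $\det D^2u=1/\rho(Du)$ is positive and continuous in $U$, Theorem \ref{Cthm} and the same normalisation give $u\in W^{2,p}_{\rm loc}(U)$. By \eqref{inv}, $|D^2u(Dv(y))|\le C|D^2v(y)|^{n-1}$ almost everywhere. Therefore, by \eqref{cov},
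$$\int_U|D^2u|^p\,dx\le C\int_{\Om^*}|D^2v|^{(n-1)p}\,dy<\infty .$$
Hence $u\in W^{2,p}(U)$, and Theorem \ref{thmW2p} is proved. \qed

\end{document}
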